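\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}

\title[Low Mach number limit of thermally driven flows]{A Short Proof of the Low Mach Number Limit for Steady Thermally Driven Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang, Wang and Wang on steady compressible Navier-Stokes flows driven by the wall temperature: strong solutions exist for every Mach number $\eps\in(0,1)$, and they converge to a solution of a system with ghost effect. The convergence rate is improved from $\eps$ to $\eps^2$, and less regularity is required of the data. The proof rests on two observations. The operator sending the pressure to the effective viscous flux has spectral radius less than one on $H^2$, whatever the viscosities are. It also commutes, up to a small bounded error, with transport along a small vector field tangent to the boundary. A Neumann series then solves the linearized problem uniformly in $\eps$, and one contraction argument solves both the compressible and the limiting system. No energy estimates for derivatives near the boundary are needed.
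\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Result}

\subsection{Introduction}
At Mach number $\eps$, a steady flow of a viscous, heat-conducting ideal gas in a bounded domain $\Omega\subset\R^3$ is governed by
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\dv(\rho^\eps\fu^\eps)=0,\\
&\rho^\eps(\fu^\eps\cdot\nabla)\fu^\eps+\nabla P^\eps=\eps(\mu\Delta\fu^\eps+\zeta\nabla\dv\fu^\eps),\\
&\rho^\eps\fu^\eps\cdot\nabla\theta^\eps+P^\eps\dv\fu^\eps=\eps\kappa\Delta\theta^\eps+\eps\Psi(\nabla\fu^\eps).
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho^\eps$, the velocity $\fu^\eps$ and the temperature $\theta^\eps$. The pressure is $P^\eps=\rho^\eps\theta^\eps$, and
\[
\Psi(\nabla u)=\tfrac{\mu}{2}|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2 .
\]
The coefficients are constants with $\kappa>0$, $\mu>0$, $2\mu+3\lambda\ge0$ and $\zeta=\mu+\lambda$. In particular $\zeta>0$.

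Suppose that the wall temperature varies by an amount independent of $\eps$. The velocity is then of order $\eps$, yet $\fu^\eps/\eps$ remains in the equation for the limiting temperature. This is the ghost effect of Sone \cite{Sone}. Esposito-Guo-Marra-Wu \cite{EGMW1,EGMW2} derived it from the steady Boltzmann equation. For the time-dependent Navier-Stokes system in bounded domains, limits with large temperature variations are treated in \cite{JO,Sun} under slip conditions and in \cite{GJJO} under the no-slip condition.

Strong steady solutions near a rest state were constructed by Padula \cite{Padula}, Valli \cite{Valli} and Beir\~ao da Veiga \cite{Veiga}, and the last paper also contains an incompressible limit. Large forces at small Mach number were handled by Choe-Jin \cite{CJ} for isentropic flows and by Dou-Jiang-Jiang-Yang \cite{DJJY} for heat-conducting flows. In these works the fluid is at rest on the wall.

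The thermally driven problem for \eqref{NS} was solved by Huang-Wang-Wang \cite[Theorem 1.1]{HWW}, and we know of no other proof. They expand the solution in $\eps$ and solve the linearized remainder system for $\zeta/\mu$ large. They then reach general viscosities by a continuity method. Its {\it a priori} bounds come from a long series of interior, tangential and normal energy estimates in an $\eps$-dependent space. Here we prove their theorem without these steps.

\subsection{Formulation and main result}
We normalize $|\Omega|=1$, denote the outer unit normal by $\vec n$, and impose
\begin{equation}\label{bc}
\theta^\eps=T_w,\quad \fu^\eps=\eps b\quad\text{on }\partial\Omega,\qquad \int_\Omega\rho^\eps\dx=M>0,
\end{equation}
where $b\cdot\vec n=0$. The case considered in \cite{HWW} is $b=h(T_w)\nabla_{\partial\Omega}T_w$ with a smooth function $h$. We measure the data by
\[
\delta:=|T_w-1|_{H^{5/2}(\partial\Omega)}+|b|_{H^{5/2}(\partial\Omega)} .
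\]
We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$ and $H^k_\sharp$ for the subspace of functions with mean zero. We also set
\[
L:=-\mu\Delta-\zeta\nabla\dv,\qquad \nu:=\mu+\zeta .
\]
The limiting system is
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\rho_0\theta_0=P_0\ \text{(a constant)},\quad \int_\Omega\rho_0\dx=M,\quad \dv(\rho_0u_1)=0,\\
&Lu_1+\nabla P_2=-\rho_0(u_1\cdot\nabla)u_1,\\
&\kappa\Delta\theta_0=2P_0\dv u_1,\\
&\theta_0=T_w,\quad u_1=b\quad\text{on }\partial\Omega .
\end{aligned}
\right.
\end{equation}

The theorem in \cite{HWW} also asserts that the solution has the form
\begin{equation}\label{exp}
\begin{gathered}
\rho^\eps=\rho_0+\eps\rho_1+\eps^2\rho_2+\eps^3\rho_3+\eps^2\rho_R,\\
\fu^\eps=\eps u_1+\eps^2u_2+\eps^2u_R,\qquad \theta^\eps=\theta_0+\eps\theta_1+\eps^2\theta_R .
\end{gathered}
\end{equation}
Here $(\rho_1,u_2,\theta_1,P_3)\in H^3\times H^3\times H^3\times H^2_\sharp$ is required to solve
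\begin{equation}\label{corr}
\left\{
\begin{aligned}
&\rho_0\theta_1+\rho_1\theta_0=P_1\ \text{(a constant)},\quad\int_\Omega\rho_1\dx=0,\\
&\dv(\rho_0u_2+\rho_1u_1)=0,\\
&Lu_2+\nabla P_3=-\rho_0(u_1\cdot\nabla)u_2-\rho_0(u_2\cdot\nabla)u_1-\rho_1(u_1\cdot\nabla)u_1,\\
&\kappa\Delta\theta_1=P_0\dv u_2+P_1\dv u_1+\rho_0u_1\cdot\nabla\theta_1+\rho_1u_1\cdot\nabla\theta_0\\
&\hspace{4em}-\theta_0(u_2+2u_R)\cdot\nabla\rho_0,\\
&u_2=0,\quad\theta_1=0\quad\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
and $\rho_2,\rho_3\in H^2_\sharp$ are determined by
\begin{equation}\label{rho23}
\nabla(\rho_2\theta_0+\rho_1\theta_1-P_2)=0,\qquad \nabla(\rho_3\theta_0+\rho_2\theta_1-P_3)=0 .
\end{equation}
The equations for the remainder $(\rho_R,u_R,\theta_R)$ are those obtained by inserting \eqref{exp} into \eqref{NS}--\eqref{bc}.

Uniqueness will hold among the triples $(\rho,u,\theta)$ with
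\begin{equation}\label{small}
\|\rho-M\|_2+\|u\|_2+\|\theta-1\|_3\le r .
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded connected domain of class $C^3$. There are positive constants $c_0,r,C$, depending only on $\Omega,\mu,\lambda,\kappa,M$ and satisfying $2Cc_0\le r$, such that the following holds whenever $\delta\le c_0$.
\begin{itemize}
\item[(i)] System \eqref{limit} has exactly one solution $(\rho_0,u_1,\theta_0,P_2)\in H^3\times H^3\times H^3\times H^2_\sharp$ for which $(\rho_0,u_1,\theta_0)$ satisfies \eqref{small}. Moreover,
\begin{equation}\label{est0}
\|(\rho_0-M,u_1,\theta_0-1)\|_3+\|P_2\|_2\le C\delta .
\end{equation}
\item[(ii)] For every $\eps\in(0,1)$, problem \eqref{NS}--\eqref{bc} has exactly one solution $(\rho^\eps,\fu^\eps,\theta^\eps)\in H^2\times H^3\times H^3$ for which $(\rho^\eps,\fu^\eps/\eps,\theta^\eps)$ satisfies \eqref{small}. Moreover, $\|\fu^\eps/\eps\|_3\le C\delta$ and
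\begin{equation}\label{rate}
\Big\|\frac{\fu^\eps}{\eps}-u_1\Big\|_2+\|\rho^\eps-\rho_0\|_2+\|\theta^\eps-\theta_0\|_3\le C\delta\eps^2,\qquad \|\nabla P^\eps\|_1\le C\delta\eps^2 .
\end{equation}
\item[(iii)] This solution has exactly one expansion \eqref{exp}--\eqref{rho23}. Its terms satisfy
\begin{equation}\label{estexp}
\begin{gathered}
\|(\rho_1,u_2,\theta_1)\|_3+\|P_3\|_2\le C\delta\eps,\\
\|(\rho_2,\rho_3,\rho_R,u_R)\|_2+\eps\|u_R\|_3+\|\theta_R\|_3\le C\delta .
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{HWW}. There $\Omega$ is of class $C^4$, $T_w=1+O(|\nabla T_w|)$, and $|\nabla T_w|_{H^4(\partial\Omega)}$ is small, so that $\delta\lesssim|\nabla T_w|_{H^4(\partial\Omega)}$. The small solution of \eqref{limit} used there coincides with ours by {\rm(i)}. The first bound in \eqref{rate} appears there with $\eps$ in place of $\eps^2$.
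\end{remark}

\begin{remark}
Uniqueness does not presuppose the expansion. By \eqref{est0}, any strong solution for which the first left-hand side in \eqref{rate} is at most $r/2$ satisfies \eqref{small}, and hence is the solution in {\rm(ii)}. This applies in particular when that left-hand side is at most $C\delta\eps$.
\end{remark}

\subsection{The main ingredients in proof}
We take as unknowns $w=\fu^\eps/(\eps\theta^\eps)$, the temperature, and the mean-free part $p$ of $P^\eps/\eps^2$. No negative power of $\eps$ then remains, and the only difficulty is the linear problem
\begin{equation}\label{lin}
Lw+\nabla p=f,\qquad \dv w+\dv(pv)=0,\qquad w|_{\partial\Omega}=\beta .
\end{equation}
Here $v$ is a small vector field, and $v$ and $\beta$ are tangent to $\partial\Omega$. The term $\dv(pv)$ loses a derivative, so \eqref{lin} is not a bounded perturbation of the Stokes system. We proceed in three steps.

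1. Let $Kp$ be the effective viscous flux $p-\nu\dv w$ of the solution of $Lw+\nabla p=0$, $w|_{\partial\Omega}=0$. Let $J$ be the solution operator of the transport equation $p+\nu\dv(pv)=g$. Then \eqref{lin} reads $p=JKp+\text{data}$. We do not try to make the norm of $K$ small. We show instead that its \emph{spectral radius} on $H^2_\sharp$ is less than one. The reason is that, for $|z|\ge1$, the equation $(z-K)p=g$ is either a Stokes problem or a coercive Lam\'e problem with a complex coefficient.

2. Since $v$ is tangent to the boundary, $v\cdot\nabla$ preserves the homogeneous Dirichlet condition. Hence $KJ-JK$ is small with $v$. For a fixed large $m$, the operator $(JK)^m$ is therefore close to $J^mK^m$, and it is a contraction.

3. The nonlinear problem is solved by one fixed point argument for all $\eps\in[0,1)$, where $\eps=0$ gives \eqref{limit}. The rate follows from the Stokes estimate, and the expansion is read off afterwards.

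Several tools come from earlier work. The splitting into an elliptic and a transport problem by means of the effective flux goes back to \cite{Padula,Valli,NP} and is used in \cite{HWW}. A reduction to a transport operator equation, based on the Bergman projection, appears in \cite{PRS}. The scaling by $\eps^2$ is that of \cite{CJ}. At $\eps=0$, our $w$ is a multiple of the unknown $\rho_0u_1$ used for the limiting system in \cite{HWW}. Viewing a Lam\'e coefficient as a spectral parameter is the idea behind the Cosserat spectrum \cite{Mikhlin,SvW}. Step 2 is an elementary relative of the theory of sums of almost commuting operators \cite{DPG}, and contraction in a weaker norm is a standard device \cite{Kato}. What we believe to be new is the combination of Steps 1 and 2, which replaces both the boundary estimates and the continuation in the viscosities.

\smallskip
Section 2 solves \eqref{lin}. Section 3 treats the rescaled nonlinear system, and Section 4 completes the proof of Theorem \ref{main}.

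\smallskip
{\bf Notations:} For $k\ge0$ we use the restriction norm
\[
\|g\|_k=\inf\{\|\tilde g\|_{H^k(\R^3)}:\ \tilde g|_\Omega=g\},\qquad \|\tilde g\|_{H^k(\R^3)}^2=\sum_{|\gamma|\le k}\|\partial^\gamma\tilde g\|_{L^2(\R^3)}^2 .
\]
It is equivalent to the usual norm, and the infimum is attained. The space $H^{-1}$ is the dual of $H^1_0$. The norm of a tuple is the sum of the norms of its entries, and the norm of an operator is its norm on $H^2_\sharp$. Constants implied by $\lesssim$ depend only on $\Omega,\mu,\lambda,\kappa,M$. We use without further comment the product estimates
\[
\|fg\|_s\lesssim\|f\|_2\|g\|_s\ \ (s=-1,0,1,2),\qquad \|fg\|_3\lesssim\|f\|_3\|g\|_3,\qquad \|fg\|_{-1}\lesssim\|f\|_1\|g\|_0 .
\]

\section{Existence of the Linearized Problem}

\subsection{Classical elliptic results}
Apart from basic facts on Sobolev spaces and bounded operators, we use only the following three results.

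\smallskip
(E1) {\it Strongly elliptic systems} \cite[Chapter 4, in particular Theorem 4.18]{McLean}. For $\alpha\in\mathbb{C}$ with $\operatorname{Re}\alpha>0$, let $L_\alpha=-\mu\Delta-(\alpha-\mu)\nabla\dv$, so that $L=L_\nu$. On $H^1_0(\Omega;\mathbb{C}^3)$ one has
\[
\operatorname{Re}\langle L_\alpha w,w\rangle=\mu\|\curl w\|_0^2+\operatorname{Re}\alpha\,\|\dv w\|_0^2\ge\min\{\mu,\operatorname{Re}\alpha\}\|\nabla w\|_0^2 .
\]
Thus $L_\alpha$ is coercive and strongly elliptic. For $k=0,1,2$, the map $w\mapsto(L_\alpha w,w|_{\partial\Omega})$ is therefore an isomorphism from $H^{k+1}$ onto $H^{k-1}\times H^{k+1/2}(\partial\Omega)$. The same is true of $\Delta$.

\smallskip
(E2) {\it The Stokes system} \cite[Theorems IV.5.2 and IV.5.8]{BF}. For $k=1,2$, the map $(w,p)\mapsto(Lw+\nabla p,\dv w)$ is an isomorphism from $(H^{k+1}\cap H^1_0)\times H^k_\sharp$ onto $H^{k-1}\times H^k_\sharp$. This is the usual statement for $-\mu\Delta$, applied with the pressure $p-\zeta\dv w$.

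\smallskip
(E3) {\it The Ne\v cas inequality} \cite[Section IV.1]{BF}. If $p\in L^2$ has mean zero, then $\|p\|_0\lesssim\|\nabla p\|_{-1}$.

\subsection{The effective viscous flux}
For $p\in H^k_\sharp$, $k=1,2$, define $Wp\in H^{k+1}\cap H^1_0$ and $Kp\in H^k_\sharp$ by
\[
L(Wp)=-\nabla p,\qquad Kp=p-\nu\dv Wp .
\]
Both operators are bounded by (E1).

\begin{lemma}\label{lem:K}
One has $\|K^m\|\to0$ as $m\to\infty$.
\end{lemma}

\noindent\textbf{Proof.} We pass to complex-valued functions and show that $z-K$ is bijective on $H^2_\sharp$ whenever $|z|\ge1$. With $w=Wp$, the equation $(z-K)p=g$ is equivalent to
\begin{equation}\label{res}
Lw+\nabla p=0,\qquad (z-1)p+\nu\dv w=g,\qquad w\in H^3\cap H^1_0 .
\end{equation}
If $z=1$, this is uniquely solvable by (E2). If $z\ne1$, it is equivalent to
\[
p=\frac{g-\nu\dv w}{z-1},\qquad L_\alpha w=\frac{\nabla g}{1-z},\qquad\text{where }\alpha=\frac{\nu z}{z-1}.
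\]
Since
\[
\operatorname{Re}\alpha=\frac{\nu}{2}\Big(1+\frac{|z|^2-1}{|z-1|^2}\Big)\ge\frac\nu2,
\]
(E1) gives a unique $w\in H^3\cap H^1_0$, and then $p\in H^2_\sharp$. The spectrum of $K$ is thus a compact subset of the open unit disc. The spectral radius formula gives the claim. $\hfill\square$

\subsection{The transport operator}
In the rest of this section, $v\in H^3$ satisfies $v\cdot\vec n=0$ on $\partial\Omega$. We set $Xp=\dv(pv)$, which maps $H^2$ into $H^1_\sharp$. Integration by parts gives
\begin{equation}\label{skew}
\int_\Omega p\,Xp\dx=\frac12\int_\Omega p^2\dv v\dx\quad(p\in H^1),\qquad \|\dv v\|_{L^\infty}\lesssim\|v\|_3 .
\end{equation}

The next lemma is classical; see \cite{Novotny}. We include a proof because we need the bound to be close to $1$.

\begin{lemma}\label{lem:J}
Let $\|v\|_3$ be small enough. For each $g\in H^2_\sharp$, the equation $p+\nu Xp=g$ has a unique solution $p=Jg\in H^2_\sharp$, and $\|J\|\le1+C\|v\|_3$.
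\end{lemma}

\noindent\textbf{Proof.} Uniqueness follows from \eqref{skew}. For existence, extend $v$ and $g$ to $\R^3$ without increasing their norms. For $s>0$, consider
\[
q-s\Delta q+\nu\dv(qv)=g\quad\text{in }\R^3 .
\]
Identity \eqref{skew} also holds in $\R^3$, so the Lax-Milgram theorem gives a solution $q\in H^1(\R^3)$. Multiplication by $v$ is bounded on $H^k(\R^3)$ for $k\le3$, and bootstrapping gives $q\in H^4(\R^3)$.

For $|\gamma|\le2$, the expression $\partial^\gamma\dv(qv)-v\cdot\nabla\partial^\gamma q$ is a sum of products $\nabla^iv\,\nabla^jq$ with $i\ge1$ and $i+j\le3$. Each has $L^2$ norm at most $C\|v\|_3\|q\|_{H^2(\R^3)}$. Also $\int(v\cdot\nabla\partial^\gamma q)\,\partial^\gamma q=-\frac12\int|\partial^\gamma q|^2\dv v$. Taking the $H^2(\R^3)$ inner product of the equation with $q$, we obtain
\[
(1-C\|v\|_3)\|q\|_{H^2(\R^3)}\le\|g\|_2 .
\]
Let $p$ be the restriction to $\Omega$ of a weak limit of $q$ along a sequence $s\to0$. It solves $p+\nu Xp=g$ and satisfies $(1-C\|v\|_3)\|p\|_2\le\|g\|_2$. Its mean is zero because that of $g-\nu Xp$ is. $\hfill\square$

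\medskip
At first sight, the commutator $\Gamma:=XK-KX$ only maps $H^2_\sharp$ into $H^1_\sharp$. In fact it loses no derivative.

\begin{lemma}\label{lem:comm}
The operator $\Gamma$ maps $H^2_\sharp$ into itself, and $\|\Gamma\|\lesssim\|v\|_3$. Consequently, if $\|v\|_3$ is small enough, then $\|KJ-JK\|\lesssim\|v\|_3$.
\end{lemma}

\noindent\textbf{Proof.} Let $p\in H^2_\sharp$, $w=Wp\in H^3$ and $y=(v\cdot\nabla)w\in H^2$. Since $w$ vanishes on $\partial\Omega$ and $v$ is tangent to $\partial\Omega$, we have $y\in H^1_0$. From $Lw=-\nabla p$ and $L(WXp)=-\nabla\dv(pv)$ we get
\[
L(y-WXp)=[L,v\cdot\nabla]w+\sum_j\partial_jp\,\nabla v_j+\nabla(p\dv v),
\]
because the two terms $(v\cdot\nabla)\nabla p$ cancel. The right-hand side is a sum of products of the types
\[
\nabla^2v\,\nabla w,\qquad\nabla v\,\nabla^2w,\qquad\nabla v\,\nabla p,\qquad p\,\nabla^2v .
\]
Each has one factor in $H^2$ and one in $H^1$, so its $H^1$ norm is $\lesssim\|v\|_3\|p\|_2$. By (E1),
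\[
\|y-WXp\|_3\lesssim\|v\|_3\|p\|_2 .
\]
Now
\[
-\frac1\nu\Gamma p=X\dv w-\dv WXp=\dv(y-WXp)+\dv v\,\dv w-\sum_{i,j}\partial_iv_j\,\partial_jw_i .
\]
Since $H^2$ is an algebra, the first assertion follows.

For the second, let $g\in H^2_\sharp$ and $p=Jg$. Then $Kp\in H^2_\sharp$ satisfies $(I+\nu X)Kp=Kg+\nu\Gamma p\in H^2_\sharp$. The uniqueness in Lemma \ref{lem:J} gives $KJ-JK=\nu J\Gamma J$. $\hfill\square$

\subsection{Uniform estimates for \eqref{lin}}

\begin{proposition}\label{prop:lin}
There is $\eta>0$, depending only on $\Omega,\mu,\lambda$, such that the following holds if $\|v\|_3\le\eta$.
\begin{itemize}
\item[(a)] For $f\in H^1$ and $\beta\in H^{5/2}(\partial\Omega)$ with $\beta\cdot\vec n=0$, problem \eqref{lin} has a unique solution $(w,p)\in H^3\times H^2_\sharp$, and
\[
\|w\|_3+\|p\|_2\lesssim\|f\|_1+|\beta|_{H^{5/2}(\partial\Omega)} .
\]
\item[(b)] If $(w,p)\in H^1_0\times H^1_\sharp$ satisfies $Lw+\nabla p=f$ and $\dv w+Xp=g$, then
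\[
\|w\|_1+\|p\|_0\lesssim\|f\|_{-1}+\|g\|_0 .
\]
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.} (a) By Lemma \ref{lem:K}, fix $m$ with $\|K^m\|\le\frac14$. This choice does not involve $v$. Moving each $J$ in $(JK)^m$ to the left, we write $(JK)^m-J^mK^m$ as a sum of $m(m-1)/2$ products. Each has one factor $KJ-JK$ and $2m-2$ factors equal to $J$ or $K$. By Lemmas \ref{lem:J} and \ref{lem:comm},
\[
\|(JK)^m\|\le\tfrac14(1+C\eta)^m+C_m\eta\le\tfrac12
\]
for $\eta$ small. Hence $I-JK$ is invertible on $H^2_\sharp$, and
\[
(I-JK)^{-1}=\big(I+JK+\dots+(JK)^{m-1}\big)\big(I-(JK)^m\big)^{-1}
\]
is bounded uniformly in $v$.

Let $w_*\in H^3$ solve $Lw_*=f$, $w_*|_{\partial\Omega}=\beta$. Then $\dv w_*\in H^2_\sharp$, since $\beta\cdot\vec n=0$. The first and last equations of \eqref{lin} say that $w=w_*+Wp$. The second then becomes
\[
(I+\nu X)p=Kp-\nu\dv w_*,\qquad\text{that is,}\qquad (I-JK)p=-\nu J\dv w_* .
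\]
This has a unique solution $p\in H^2_\sharp$, and $\|p\|_2\lesssim\|w_*\|_3$. The estimate follows from (E1).

(b) By (E3), $\|p\|_0\lesssim\|f\|_{-1}+\|w\|_1$. Testing the first equation with $w$ and using \eqref{skew}, we find
\[
\mu\|\nabla w\|_0^2+\zeta\|\dv w\|_0^2=\langle f,w\rangle+\int_\Omega pg\dx-\frac12\int_\Omega p^2\dv v\dx .
\]
Thus $\|w\|_1^2\lesssim\|f\|_{-1}\|w\|_1+\|g\|_0\|p\|_0+\eta\|p\|_0^2$. For $\eta$ small, these two inequalities give the claim. $\hfill\square$

\section{Well-posedness of the Rescaled System}

\subsection{Reformulation}
Fix $\eps\in[0,1)$. For $U=(w,p,\sigma)\in E:=H^3\times H^2_\sharp\times H^3$, put
\[
\|U\|_E=\|w\|_3+\|p\|_2+\|\sigma\|_3,\qquad N(U)=\|w\|_2+\|\sigma\|_3+\eps^2(\|w\|_3+\|p\|_2).
\]
Note that $N(U)\le2\|U\|_E$. When $N(U)$ is small, we associate with $U$ the quantities
\begin{equation}\label{vars}
\begin{gathered}
\theta=1+\sigma,\qquad u=\theta w,\qquad \Pi=\frac{M-\eps^2\int_\Omega p\,\theta^{-1}\dx}{\int_\Omega\theta^{-1}\dx},\\
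P=\Pi+\eps^2p,\qquad \rho=\frac P\theta,\qquad v=\frac{\eps^2w}{\Pi}.
\end{gathered}
\end{equation}
The constant $\Pi$ is the only one for which $\int_\Omega\rho\dx=M$. The product estimates give
\begin{equation}\label{varbd}
\|\theta^{-1}-1\|_3+|\Pi-M|+\|(P-M,\rho-M,u)\|_2+\|v\|_3\lesssim N(U),\qquad\|u\|_3\lesssim\|w\|_3 .
\end{equation}
With $\beta=b/T_w$, so that $\beta\cdot\vec n=0$ and $|\beta|_{H^{5/2}(\partial\Omega)}\lesssim\delta$, we consider
\begin{equation}\label{resc}
\left\{
\begin{aligned}
&Lw+\nabla p=F:=-L(\sigma w)-P(w\cdot\nabla)u,\\
&\dv w+\dv(pv)=0,\\
&\kappa\Delta\sigma=G:=2Pw\cdot\nabla\sigma-\eps^2\big(u\cdot\nabla p+\Psi(\nabla u)\big),\\
&w=\beta,\quad\sigma=T_w-1\quad\text{on }\partial\Omega .
\end{aligned}
\right.
\end{equation}

Since $\rho u=Pw$, the second equation is equivalent to $\dv(\rho u)=0$. When it holds,
\[
P\dv u=\dv(\theta Pw)-u\cdot\nabla P=Pw\cdot\nabla\sigma-\eps^2u\cdot\nabla p .
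\]
It follows that, for $\eps>0$, system \eqref{resc} is equivalent to \eqref{NS}--\eqref{bc} for $(\rho^\eps,\fu^\eps,\theta^\eps)=(\rho,\eps u,\theta)$. For $\eps=0$, it is equivalent to \eqref{limit} for $(\rho_0,u_1,\theta_0,P_0,P_2)=(\rho,u,\theta,\Pi,p)$.

\subsection{Existence and uniqueness for \eqref{resc}}

\begin{lemma}\label{lem:fix}
There are $a,c_1>0$, independent of $\eps\in[0,1)$, such that for $\delta\le c_1$ system \eqref{resc} has exactly one solution $U\in E$ with $N(U)\le a$. It satisfies $\|U\|_E\lesssim\delta$.
\end{lemma}

\noindent\textbf{Proof.} The implicit constants below do not depend on the small number $a$. Let $\mathcal D$ be the set of $U\in E$ that satisfy the boundary conditions in \eqref{resc} and $N(U)\le a$. Let
\[
\mathcal B=\{U\in\mathcal D:\ \|U\|_E\le a/2\}.
\]
By the trace theorem, $\mathcal B$ is nonempty if $\delta$ is small compared with $a$.

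\smallskip
{\it Step 1.} Let $U\in\mathcal D$. Then $v\cdot\vec n=0$ on $\partial\Omega$, and $\|v\|_3\le\eta$ by \eqref{varbd} if $a$ is small. Using Proposition \ref{prop:lin}(a) and (E1), define $\Phi(U)=(w^*,p^*,\sigma^*)\in E$ by
\[
Lw^*+\nabla p^*=F,\qquad\dv w^*+\dv(p^*v)=0,\qquad\kappa\Delta\sigma^*=G,
\]
with the boundary values in \eqref{resc}. The solutions of \eqref{resc} with $N(U)\le a$ are the fixed points of $\Phi$ in $\mathcal D$. By \eqref{varbd},
\begin{align*}
\|F\|_1&\lesssim\|\sigma\|_3\|w\|_3+\|w\|_2\|u\|_2\lesssim a\|U\|_E,\\
\|G\|_1&\lesssim\|w\|_2\|\sigma\|_2+\eps^2\|u\|_2(\|p\|_2+\|u\|_3)\lesssim a\|U\|_E .
\end{align*}
For $a$ small, we conclude that
\[
\|\Phi(U)\|_E\le C_*\delta+\tfrac12\|U\|_E
\]
with $C_*$ independent of $a$ and $\eps$. Suppose that $C_*\delta\le a/4$. Then $\Phi(\mathcal B)\subset\mathcal B$. Moreover, every fixed point in $\mathcal D$ satisfies $\|U\|_E\le2C_*\delta$, and so lies in $\mathcal B$.

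\smallskip
{\it Step 2.} For $U,U'\in\mathcal B$, a prime marks the quantities associated with $U'$, and a bar marks differences, as in $\bar w=w-w'$. We give $\mathcal B$ the metric
\[
d=d(U,U')=\|\bar w\|_1+\|\bar p\|_0+\|\bar\sigma\|_1 .
\]
It is complete, because $\mathcal B$ is weakly compact in $E$. From \eqref{vars},
\[
|\bar\Pi|+\|\bar P\|_0+\|\bar u\|_1+\|\bar v\|_1\lesssim d,\qquad\|\overline{\sigma w}\|_1\lesssim ad .
\]
For $\varphi=u$ or $\varphi=\sigma$, we split
\begin{equation}\label{split}
\overline{P(w\cdot\nabla)\varphi}=\bar P(w\cdot\nabla)\varphi+P'(\bar w\cdot\nabla)\varphi+P'(w'\cdot\nabla)\bar\varphi .
\end{equation}
The terms of $F$ and $G$ other than $L(\sigma w)$ are then bounded as follows:
\begin{align*}
\|\overline{P(w\cdot\nabla)\varphi}\|_{-1}&\lesssim\|\bar P\|_0\|w\|_2\|\varphi\|_2+\|\bar w\|_0\|\varphi\|_3+\|w'\|_2\|\bar\varphi\|_1\lesssim ad,\\
\|\overline{u\cdot\nabla p}\|_{-1}&\lesssim\|\bar u\|_0\|p\|_2+\|u'\|_2\|\bar p\|_0\lesssim ad,\\
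\|\overline{\Psi(\nabla u)}\|_0&\lesssim(\|u\|_3+\|u'\|_3)\|\bar u\|_1\lesssim ad .
\end{align*}
Thus $\|\bar F\|_{-1}+\|\bar G\|_{-1}\lesssim ad$.

The differences $\bar w^*$ and $\bar\sigma^*$ vanish on $\partial\Omega$, and
\[
L\bar w^*+\nabla\bar p^*=\bar F,\qquad\dv\bar w^*+\dv(\bar p^*v)=-\dv(p^{*\prime}\bar v),\qquad\kappa\Delta\bar\sigma^*=\bar G .
\]
Since $\Phi(U')\in\mathcal B$, we have $\|\dv(p^{*\prime}\bar v)\|_0\lesssim\|p^{*\prime}\|_2\|\bar v\|_1\lesssim ad$. Proposition \ref{prop:lin}(b) and (E1) give
\[
d(\Phi(U),\Phi(U'))\lesssim a\,d(U,U').
\]
Fix $a$ so small that $\Phi$ is a contraction on $\mathcal B$, and then fix $c_1$ as required above. The Banach fixed point theorem and Step 1 complete the proof. $\hfill\square$

\section{Proof of Theorem \ref{main}}

Let $U^\eps=(w^\eps,p^\eps,\sigma^\eps)$, $0\le\eps<1$, be the solutions given by Lemma \ref{lem:fix}. A superscript $\eps$ marks the corresponding quantities \eqref{vars}. The constant $r$ is fixed in Step 1. The constant $c_0\le\min\{c_1,r\}$ is decreased finitely many times, which does not affect the implicit constants.

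\smallskip
{\it Step 1. Existence and uniqueness.} By Section 3.1, $U^0$ yields a solution of \eqref{limit}, and $U^\eps$ yields a solution of \eqref{NS}--\eqref{bc} with $\fu^\eps=\eps u^\eps$. From $\|U^\eps\|_E\lesssim\delta$ and \eqref{varbd} we get \eqref{est0}, as well as
\[
\|\rho^\eps-M\|_2+\|u^\eps\|_3+\|\theta^\eps-1\|_3\lesssim\delta,\qquad\|\nabla P^\eps\|_1=\eps^2\|\nabla p^\eps\|_1\lesssim\delta\eps^2 .
\]
In particular, \eqref{small} holds once $c_0$ is small compared with $r$.

Conversely, let $(\rho,\eps u,\theta)\in H^2\times H^3\times H^3$ solve \eqref{NS}--\eqref{bc}, with $(\rho,u,\theta)$ satisfying \eqref{small}. Set
\[
w=\frac u\theta,\qquad\sigma=\theta-1,\qquad p=\eps^{-2}\Big(\rho\theta-\int_\Omega\rho\theta\dx\Big).
\]
Then $\|w\|_2+\|\sigma\|_3+\eps^2\|p\|_2\lesssim r$. Applying (E1) to $Lu=-\nabla p-\rho(u\cdot\nabla)u$, $u|_{\partial\Omega}=b$, we also get
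\[
\eps^2\|w\|_3\lesssim\eps^2\|u\|_3\lesssim r+\delta\lesssim r .
\]
Hence $U=(w,p,\sigma)$ satisfies $N(U)\le a$ if $r$ is fixed small enough. The mass constraint identifies $\int_\Omega\rho\theta\dx$ with the constant $\Pi$ in \eqref{vars}. So $U$ solves \eqref{resc}, and $U=U^\eps$ by Lemma \ref{lem:fix}. For \eqref{limit} we take $p=P_2$, and $N(U)\lesssim r$ is immediate because $\eps=0$. This proves (i), and all of (ii) except the first bound in \eqref{rate}.

\smallskip
{\it Step 2. The convergence rate.} Now let a bar denote the value at $\eps$ minus the value at $0$, and put
\[
D=\|\bar w\|_2+\|\bar p\|_1+\|\bar\sigma\|_3 .
\]
By \eqref{vars} and $\|U^\eps\|_E+\|U^0\|_E\lesssim\delta$,
\begin{equation}\label{diffs}
\|\bar u\|_2\lesssim D,\qquad\|\bar P\|_2+\|\bar\rho\|_2\lesssim D+\delta\eps^2,\qquad\|\overline{\sigma w}\|_2\lesssim\delta D .
\end{equation}
The splitting \eqref{split} then gives $\|\overline{P(w\cdot\nabla)\varphi}\|_1\lesssim\delta(D+\delta\eps^2)$ for $\varphi=u,\sigma$. The terms carrying a factor $\eps^2$ are treated as sources:
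\[
\|\dv(p^\eps v^\eps)\|_1+\eps^2\|u^\eps\cdot\nabla p^\eps+\Psi(\nabla u^\eps)\|_1\lesssim\delta^2\eps^2 .
\]
Thus $\|\bar F\|_0+\|\bar G\|_1\lesssim\delta D+\delta^2\eps^2$. Since $v^0=0$, we have
\[
L\bar w+\nabla\bar p=\bar F,\qquad\dv\bar w=-\dv(p^\eps v^\eps),\qquad\kappa\Delta\bar\sigma=\bar G,
\]
with $\bar w=0$ and $\bar\sigma=0$ on $\partial\Omega$. By (E2) with $k=1$ and (E1) with $k=2$, we obtain $D\lesssim\delta D+\delta^2\eps^2$. Hence $D\lesssim\delta^2\eps^2$ for $c_0$ small, and \eqref{diffs} completes the proof of \eqref{rate}.

\smallskip
{\it Step 3. The expansion.} Let $V=(u^\eps-u_1)/\eps\in H^3\cap H^1_0$. By Steps 1 and 2,
\[
\|V\|_2\lesssim\delta\eps,\qquad\eps\|V\|_3\lesssim\delta .
\]
The expansion of the velocity in \eqref{exp} means that $u_R=V-u_2$. The first line of \eqref{corr} is equivalent to
\[
P_1=\frac{\int_\Omega\rho_0\theta_1\theta_0^{-1}\dx}{\int_\Omega\theta_0^{-1}\dx},\qquad\rho_1=\frac{P_1-\rho_0\theta_1}{\theta_0}.
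\]
So $P_1$ and $\rho_1$ are linear in $\theta_1$, with $|P_1|+\|\rho_1\|_3\lesssim\|\theta_1\|_3$.

After these substitutions, \eqref{corr} is a linear system for $Y=(u_2,P_3,\theta_1)\in E$ with zero boundary values of $u_2$ and $\theta_1$:
\begin{align*}
Lu_2+\nabla P_3&=\ell_1(Y),\\
M\dv u_2&=\ell_2(Y),\\
\kappa\Delta\theta_1-P_0\dv u_2&=\ell_3(Y)-2\theta_0V\cdot\nabla\rho_0 ,
\end{align*}
where
\begin{align*}
\ell_1(Y)&=-\rho_0(u_1\cdot\nabla)u_2-\rho_0(u_2\cdot\nabla)u_1-\rho_1(u_1\cdot\nabla)u_1,\\
\ell_2(Y)&=-\dv\big((\rho_0-M)u_2+\rho_1u_1\big),\\
\ell_3(Y)&=P_1\dv u_1+\rho_0u_1\cdot\nabla\theta_1+\rho_1u_1\cdot\nabla\theta_0+\theta_0u_2\cdot\nabla\rho_0 .
\end{align*}
The function $\ell_2(Y)$ has mean zero because $u_1\cdot\vec n=0$. By \eqref{est0},
\[
\|\ell_1(Y)\|_1+\|\ell_2(Y)\|_2+\|\ell_3(Y)\|_1\lesssim\delta\|Y\|_E .
\]
The left-hand sides consist of a Stokes system followed by a Poisson equation. By (E2) and (E1), they define an isomorphism onto $H^1\times H^2_\sharp\times H^1$ whose inverse has norm $\lesssim1$. For $c_0$ small, a Neumann series gives a unique solution $Y$, and
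\[
\|Y\|_E\lesssim\|\theta_0V\cdot\nabla\rho_0\|_1\lesssim\delta^2\eps .
\]
This is the first bound in \eqref{estexp}.

Next, \eqref{rho23} determines $\rho_2,\rho_3\in H^2_\sharp$ uniquely, with $\|(\rho_2,\rho_3)\|_2\lesssim\delta$. Finally, \eqref{exp} holds if and only if
\[
u_R=V-u_2,\qquad\theta_R=\frac{\theta^\eps-\theta_0-\eps\theta_1}{\eps^2},\qquad\rho_R=\frac{\rho^\eps-\rho_0-\eps\rho_1}{\eps^2}-\rho_2-\eps\rho_3 .
\]
The functions $u_R$ and $\theta_R$ vanish on $\partial\Omega$, and $\rho_R$ has mean zero. The second bound in \eqref{estexp} follows from the first, from \eqref{rate}, and from the bounds on $V$. This proves (iii). Decreasing $c_0$ once more so that $2Cc_0\le r$, we obtain Theorem \ref{main}. $\hfill\square$

\end{document}
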